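\documentclass[12pt,a4paper]{article}

\title{\bf The minimum number of realizations of a rigid graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{microtype}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Flex}{{\rm Flex}}
\newcommand{\Dep}{{\rm Dep}}

\begin{document}
\maketitle

\begin{abstract}
A framework $(G,p)$ in $\R^d$ consists of a graph $G=(V,E)$ and a map $p:V\to\R^d$.
Let $h(G,p)$ be the number of frameworks of $G$ in $\R^d$, up to congruence, that have the same edge lengths as $(G,p)$.
If $G$ is rigid and $p$ is generic, then $h(G,p)$ is finite, but it may depend on $p$.
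Its minimum $h_d(G)$ over all generic $p$ equals one exactly when $G$ is globally rigid.

We determine $h_2(G)$ for every rigid graph. It is a power of two, and the exponent is given by a combinatorial formula that can be evaluated in polynomial time.
We also show that the minimum is attained by a generic framework in which all weakly globally linked pairs of $G$ are globally linked simultaneously.
The main tool is an analysis of frameworks with a positive semidefinite stress of maximum rank. It works in all dimensions, and it also yields a formula for $h_d(G)$ for all rigid body-bar graphs and all $d\geq 2$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph. A {\it framework}, or {\it realization}, of $G$ in $\R^d$ is a pair $(G,p)$ with $p:V\to\R^d$.
We call $(G,p)$ and $(G,q)$ {\it equivalent} if $||p(u)-p(v)||=||q(u)-q(v)||$ for every edge $uv$, and {\it congruent} if this holds for every pair $u,v\in V$.
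The number of congruence classes of frameworks in $\R^d$ that are equivalent to $(G,p)$ is denoted by $h(G,p)$. When $h(G,p)=1$, the framework is {\it globally rigid}.
A framework is {\it generic} if its coordinates are algebraically independent over $\mathbb{Q}$.
The graph $G$ is {\it rigid} in $\R^d$ if $h(G,p)$ is finite for generic $p$. For such a graph we put
$$h_d(G)=\min\{h(G,p): (G,p)\ \hbox{is a generic framework in}\ \R^d\}.$$
Thus $h_d(G)$ measures the ambiguity that is forced by the graph itself, and that no generic choice of positions can avoid.

If one generic realization of $G$ is globally rigid, then all of them are \cite{Con,GHT}, and $G$ is then called {\it globally rigid} in $\R^d$.
Jackson and Jord\'an \cite{JJ} characterized these graphs for $d=2$.
Jackson, Jord\'an and Szabadka \cite{JJS} computed $h(G,p)$ for the graphs whose two-dimensional rigidity matroid is connected. For these graphs the number is the same for all generic $p$.
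In general it is not, and much work has been devoted to its maximum and to the number of complex realizations, see e.g.\ \cite{BS,CGG,DNS,JO}.
We are not aware of an earlier formula for the minimum outside the cases in which $h(G,p)$ is constant.

The same ambiguity has been studied for single pairs of vertices.
A pair $\{u,v\}$ is {\it globally linked} in $(G,p)$ if all frameworks equivalent to $(G,p)$ agree on the distance between $u$ and $v$.
For $d=2$, the pairs that are globally linked in every generic realization were recently characterized by Jord\'an and Tanigawa \cite{JT}, who also treated body-bar graphs in all dimensions.
The pairs that are globally linked in at least one generic realization are called {\it weakly globally linked}. For $d=2$ they were characterized by Jord\'an and Vill\'anyi \cite{JV}.
Their proof builds a nearly degenerate framework tailored to the given pair. It does not tell whether one framework can serve all such pairs, or how many realizations must remain.

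In this paper we answer both questions for all rigid graphs in the plane.
The answer is in terms of the {\it closure} $\hat G$ of $G$, which is obtained by repeating the following step:
if two non-adjacent vertices belong to a rigid subgraph and are joined by a path that runs outside this subgraph, add an edge between them.
Split $\hat G$ along separating cliques for as long as possible, and let $a(G)$ be the number of resulting pieces that are not complete. Let $b(G)$ be the sum of $c(\hat G-\{u,v\})-1$ over all vertex pairs, where $c$ counts connected components.
Our main result (Theorem \ref{main}) states that
$$h_2(G)=2^{a(G)+b(G)}.$$
Moreover, the minimum is attained by a generic framework in which every weakly globally linked pair is globally linked (Corollary \ref{simul}).
For example, a minimally rigid graph on at least five vertices whose only proper rigid subgraphs are edges and triangles has a generic framework with exactly two realizations, however large the graph is.
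We also determine $h_d(G)$ for all rigid body-bar graphs and all $d\geq 2$ (Theorem \ref{bodybar}).
We do not determine $h_d(G)$ for arbitrary rigid graphs when $d\geq 3$.

The frameworks that attain the minimum are found near frameworks in general position that carry a positive semidefinite stress of maximum rank.
Alfakih \cite{Alf} obtained such frameworks from the orthogonal representations of Lov\'asz, Saks and Schrijver \cite{LSS}, and Connelly, Gortler and Theran \cite{CGT} used them to study globally rigid graphs.
We use them for graphs that are not globally rigid. In that case they have non-trivial infinitesimal motions, and we show that these motions govern the number of realizations nearby.
The closure step is the sufficient condition for weak global linkedness given in \cite[Corollary 4.2]{JV}.

Section \ref{sec:pre} collects the definitions and the known results that we need.
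Section \ref{sec:taut} describes the frameworks just mentioned.
In Section \ref{sec:suff} we prove a sufficient condition for $h_d(G)=2^k$ in $\R^d$ and apply it to body-bar graphs.
Section \ref{sec:2d} contains the proof of the main result.
Algorithms and open questions are discussed in Section \ref{sec:conc}.

\section{Preliminaries}
\label{sec:pre}

Throughout the paper $d\geq 2$, $n=|V|$ and $D=\binom{d+1}{2}$. We regard maps from $V$ to $\R^d$ as points of $\R^{dn}$.

\subsection{Rigid graphs and their realizations}

A map $y:V\to\R^d$ {\it moves} the pair $\{u,v\}$ in $(G,p)$ if $\langle p(u)-p(v),y(u)-y(v)\rangle\neq 0$.
It is a {\it flex} of $(G,p)$ if it moves no edge. The flexes form a linear space $\Flex(G,p)$, the kernel of the rigidity matrix.
A flex is {\it trivial} if it comes from an infinitesimal isometry of $\R^d$.
If $p$ affinely spans $\R^d$, then the trivial flexes form a space of dimension $D$, and we put
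$$f(G,p)=\dim\Flex(G,p)-D.$$
This function is upper semicontinuous in $p$. We call $(G,p)$ {\it infinitesimally rigid} if $f(G,p)=0$.
A graph on at least $d+1$ vertices is rigid if and only if its generic realizations are infinitesimally rigid \cite{AR}. It then has a {\it minimally rigid} spanning subgraph, with $dn-D$ edges.
Complete graphs on fewer vertices are rigid, too.

We shall use the well-known averaging technique (see e.g.\ \cite{CW}): for any two maps $m$ and $y$, the squared distances of $u$ and $v$ in $m+y$ and in $m-y$ differ by $4\langle m(u)-m(v),y(u)-y(v)\rangle$.
In particular, $(G,m+y)$ and $(G,m-y)$ are equivalent if and only if $y\in\Flex(G,m)$.

The next fact follows by comparing transcendence degrees, see \cite[Section 3]{JJS} for the case $d=2$.

\begin{lemma}
\label{quasi}
If $G$ is rigid in $\R^d$, $n\geq d+1$ and $(G,p)$ is generic, then every framework equivalent to $(G,p)$ is congruent to a generic framework.
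\end{lemma}

We also use the following consequence of compactness without further mention.
If $G$ is connected and $p_\nu\to p$, then any sequence of frameworks $(G,q_\nu)$ equivalent to $(G,p_\nu)$ has, after translations, a subsequence that converges to a framework equivalent to $(G,p)$.

For the basic facts on the two-dimensional rigidity matroid ${\cal R}_2$ we refer to \cite{Jmem}.
By Laman's theorem, an edge set is independent in ${\cal R}_2$ if and only if every set $X$ of at least two vertices spans at most $2|X|-3$ of its edges.
An ${\cal R}_2$-circuit is {\it redundantly rigid}, that is, it stays rigid when any edge is deleted. It has a vertex of degree three, and deleting this vertex leaves a rigid graph.

\begin{theorem} \cite{JJ}
\label{JJthm}
For a graph $G$ on at least four vertices the following are equivalent:
$G$ is globally rigid in $\R^2$; $G$ is $3$-connected and redundantly rigid in $\R^2$; $G$ is $3$-connected and any two of its edges belong to a common ${\cal R}_2$-circuit.
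\end{theorem}

\subsection{Stress matrices}

We identify a weight function $\omega:E\to\R$ with its $n\times n$ Laplacian matrix $\Omega$, and write
$$\Omega(y,z)=\sum_{uv\in E}\omega(uv)\langle y(u)-y(v),z(u)-z(v)\rangle$$
for $y,z\in\R^{dn}$. Note that $\Omega(q,q)$ depends only on the edge lengths of $(G,q)$.
As $\omega$ varies, the functionals $\Omega(p,\cdot)$ run over the annihilator of $\Flex(G,p)$.
We call $\Omega$ a {\it stress matrix} of $(G,p)$ if $\Omega(p,\cdot)=0$.
If $p$ is affinely spanning, then the stress matrices form a space of dimension $|E|-dn+D+f(G,p)$, and each has rank at most $n-d-1$.
If such an $\Omega$ is positive semidefinite (PSD) of rank $n-d-1$, then $\Omega(y,y)=0$ holds exactly when $y$ is an affine image of $p$.

A configuration is in {\it general position} if any $d+1$ of its points are affinely independent.
Let $n\geq d+2$. We say that $(p,\Omega)$ is a {\it taut pair} of $G$, and that $(G,p)$ is {\it taut}, if $p$ is in general position and $\Omega$ is a PSD stress matrix of $(G,p)$ of rank $n-d-1$.

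\begin{theorem} \cite{Con82,AY}
\label{super}
A taut framework is globally rigid, and each of its flexes that is an affine image of $p$ is trivial.
\end{theorem}

\begin{theorem} \cite{CGT}
\label{CGTthm}
Every globally rigid graph in $\R^d$ on at least $d+2$ vertices has a generic taut realization.
\end{theorem}

\begin{theorem} \cite{LSS}
\label{LSSthm}
If $G$ is $(d+1)$-connected, then there is a map $x:V\to\R^{n-d-1}$ such that $x(u)\perp x(v)$ for all distinct non-adjacent $u,v$, and any $n-d-1$ of the vectors $x(v)$ are linearly independent.
\end{theorem}

\subsection{Clique sums and the closure}

Suppose that $G=G_1\cup G_2$, where $G_i=(V_i,E_i)$, and that $Q=V_1\cap V_2$ is a clique of both graphs, different from $V_1$ and $V_2$.
Then $G$ is the {\it clique sum} of the {\it summands} $G_1,G_2$ along $Q$. We use the same term when the operation is iterated.
A graph is {\it prime} if it has no separating clique.
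Every connected graph is a clique sum of prime graphs. The non-complete ones among these are its non-complete maximal prime induced subgraphs, so they do not depend on the choices made.

If $G$ is rigid in $\R^d$, then $|Q|\geq d$, and the summands are rigid, since a flex of $G_1$ is trivial on $Q$ and hence extends to $G$.
If $G$ is $(d+1)$-connected, then so are the summands.
For rigid $G$ and generic $p$, Lemma \ref{quasi} gives
\begin{equation}
\label{product}
h(G,p)=\begin{cases} h(G_1,p)\,h(G_2,p) & \hbox{if } |Q|\geq d+1,\\ 2\,h(G_1,p)\,h(G_2,p) & \hbox{if } |Q|=d.\end{cases}
\end{equation}
Here and below we use the same letter for a map and its restrictions.

Let $G[X]$ be rigid in $\R^d$ and let $u,v\in X$ be non-adjacent. Suppose that $G$ has a $uv$-path with no internal vertex in $X$.
Then adding the edge $uv$ is called a {\it closure step}.
A graph is {\it closed} if it admits no closure step.
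A possible closure step remains possible when other edges are added. Hence $G$ has a unique smallest closed supergraph $\hat G$ on $V$, its {\it closure}, and $\hat G$ is obtained from $G$ by closure steps.
The summands of a closed graph are closed.

\section{Properties of taut frameworks in $\R^d$}
\label{sec:taut}

In this section $G$ is $(d+1)$-connected. We first recall the parametrization of the taut pairs, following \cite{Alf,CGT,LSS}, in a form that allows us to take limits.

Fix an ordering of $V$. A map $x:V\to\R^{n-d-1}$ is {\it admissible} if its image spans $\R^{n-d-1}$, distinct non-adjacent vertices get orthogonal vectors, and for each vertex the vectors of its earlier non-neighbours are linearly independent.
The space $\Dep(x)=\{g\in\R^V:\sum_v g(v)x(v)=0\}$ then has dimension $d+1$.

\begin{lemma}
\label{param}
(a) The graph $G$ has a taut pair. If a polynomial in the entries of $p$ and $\Omega$ is non-zero at some taut pair, then it is non-zero on a dense set of taut pairs.\\
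(b) Let $x$ be admissible for some ordering and let $g_0,\dots,g_d$ be a basis of $\Dep(x)$. Then there are taut frameworks $(G,p_\nu)$ with $p_\nu(v)\to (g_1(v),\dots,g_d(v))/g_0(v)$ for every $v$ with $g_0(v)\neq 0$.\\
(c) For every edge $e$ there are taut pairs with $\omega(e)>0$ and taut pairs with $\omega(e)<0$.
\end{lemma}

\begin{proof}
Start with arbitrary vectors, one for each vertex. In the given order, project each of them onto the orthogonal complement of the vectors already constructed for its earlier non-neighbours.
This is a rational map. On a Zariski open set it is defined and produces admissible maps, and it fixes every admissible map.
Next take $d+1$ arbitrary vectors of $\R^V$ and project them onto $\Dep(x)$ to get $g_0,\dots,g_d$. If they form a basis and $g_0$ is nowhere zero, put
$$p(v)=(g_1(v),\dots,g_d(v))/g_0(v),\qquad \Omega_{uv}=g_0(u)g_0(v)\langle x(u),x(v)\rangle .$$
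Then $\Omega$ is a PSD stress matrix of $(G,p)$ of rank $n-d-1$.

The vectors $x(v)$, $v\in J$, are dependent if and only if a non-zero element of $\Dep(x)$ vanishes on $V-J$. Thus
\begin{equation}
\label{gale}
\hbox{$(x(v))_{v\in J}$ is independent if and only if $p(V-J)$ affinely spans $\R^d$.}
\end{equation}
So $p$ is in general position if and only if any $n-d-1$ of the vectors $x(v)$ are independent.
A vertex has at most $n-d-2$ non-neighbours, so the map in Theorem \ref{LSSthm} is admissible for every ordering.
It follows that our construction gives a taut pair on a non-empty Zariski open set of parameters.
Every taut pair arises in this way: write $\Omega$ as a Gram matrix and take $g_0\equiv 1$.
Non-empty Zariski open sets are dense, and (a) and (b) follow.

For (c), let $e=uv$ and choose $x$ as in Theorem \ref{LSSthm}. The vector $x(v)$ is not in the span of the vectors of the non-neighbours of $u$. Hence we may perturb $x(u)$ so that $\langle x(u),x(v)\rangle\neq 0$.
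The product $g_0(u)g_0(v)$ takes both signs on $\Dep(x)$.
\end{proof}

Let $\varphi(G)$ be the minimum of $f(G,p)$ over the taut realizations of $G$. The taut frameworks and pairs that attain it are called {\it optimal}.
By Lemma \ref{param}(a), applied to a minor of the rigidity matrix, the optimal pairs are dense among the taut pairs.
By Theorem \ref{CGTthm} we have $\varphi(G)=0$ if $G$ is globally rigid.

\begin{lemma}
\label{local}
Let $(p_0,\Omega_0)$ be a taut pair of $G$.\\
(a) The taut pairs near $(p_0,\Omega_0)$ form a manifold of dimension $|E|+D$.\\
Suppose further that the pair is optimal. Let ${\cal K}$ be the set of those $m$ in a small neighbourhood of $p_0$ for which $f(G,m)\geq\varphi(G)$.\\
(b) The set ${\cal K}$ is a manifold of dimension $dn-\varphi(G)$, and $(G,m)$ is optimal for all $m\in{\cal K}$.\\
(c) The tangent space $T$ of ${\cal K}$ at $p_0$ satisfies $T+\Flex(G,p_0)=\R^{dn}$. Every stress matrix $\Theta$ of $(G,p_0)$ satisfies $\Theta(z,y)=0$ for all $z\in T$ and $y\in\Flex(G,p_0)$.
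\end{lemma}

\begin{proof}
(a) Near $(p_0,\Omega_0)$ the taut pairs are exactly the zeros of $\Psi(p,\Omega)=\Omega(p,\cdot)$.
The differential of $\Psi$ sends $(z,\Omega')$ to $\Omega_0(z,\cdot)+\Omega'(p_0,\cdot)$.
A vector $y$ is annihilated by its image if and only if $y$ is both an affine image of $p_0$ and a flex. By Theorem \ref{super} this means that $y$ is trivial. So the differential has rank $dn-D$.
The functional $\Psi(p,\Omega)$ always vanishes on the trivial flexes of $p$. Hence near $p_0$ it is zero as soon as it vanishes on a fixed complement of the trivial flexes of $p_0$.
Thus the zero set is defined by $dn-D$ independent equations.

(b), (c) By semicontinuity $f(G,m)=\varphi(G)$ on ${\cal K}$, so the space of stress matrices varies continuously on ${\cal K}$.
Therefore each $m\in {\cal K}$ belongs to a taut pair close to $(p_0,\Omega_0)$. Conversely, every taut pair close to $(p_0,\Omega_0)$ has its configuration in ${\cal K}$.
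So ${\cal K}$ is locally the projection of the manifold in (a).
At a point $(m,\Omega)$ the image of the differential of this projection is
$$\{z:\Omega(z,y)=0\ \hbox{for all}\ y\in\Flex(G,m)\}.$$
We have $\Omega(y,y)>0$ for every non-trivial flex $y$. Hence this subspace has codimension $\varphi(G)$, and together with $\Flex(G,m)$ it spans $\R^{dn}$.
The constant rank theorem now gives (b) and the first part of (c).

Finally, extend $\Theta$ to a smooth family $\Theta_m$ of stress matrices on ${\cal K}$, and differentiate $\Theta_m(m,y)=0$ in the direction $z$.
We obtain $\Theta'(p_0,y)+\Theta(z,y)=0$ for some weight function $\Theta'$, and the first term is zero since $y$ is a flex.
\end{proof}

In the situation of Lemma \ref{local}(b), let
$${\cal B}=\{(m,y):m\in{\cal K},\ y\in\Flex(G,m)\}\quad\hbox{and}\quad \pi(m,y)=m+y.$$
Then ${\cal B}$ is a manifold of dimension $dn+D$, and by (c) the map $\pi:{\cal B}\to\R^{dn}$ is a submersion at $(p_0,0)$.

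We call an optimal framework $(G,m)$ {\it good} if it has a flex $y$ such that every minimally rigid graph on $V$ is infinitesimally rigid at $m+y$. This holds, for instance, if $m+y$ is generic.
Since $\pi$ is open near $(p_0,0)$, the pairs with a good framework are dense among the taut pairs. Goodness is preserved by similarities of $\R^d$.

\begin{lemma}
\label{sum}
Let $G$ be the clique sum of $G_1$ and $G_2$. If $(G,p)$ is optimal, then $(G_1,p)$ and $(G_2,p)$ are optimal, and $\varphi(G)=\varphi(G_1)+\varphi(G_2)$.
\end{lemma}

\begin{proof}
Let $Q=V_1\cap V_2$, $W=V_2-Q$, and let $(p,\Omega)$ be a taut pair of $G$.
No non-zero affine function vanishes on $p(V_1)$, so the principal submatrix of $\Omega$ on $W$ is positive definite.
Its Schur complement differs from the submatrix on $V_1$ only inside $Q$. It is therefore a PSD stress matrix of $(G_1,p)$, and its nullity is $d+1$. So $(G_1,p)$ is taut, and by symmetry so is $(G_2,p)$.
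Every flex is trivial on $Q$, and $|Q|\geq d+1$, whence $f(G,p)=f(G_1,p)+f(G_2,p)$.

By Lemma \ref{param}(a) it remains to find, for $i=1,2$, a taut $(G,p)$ for which $(G_i,p)$ is optimal.
Take an optimal pair $(p_1,\Omega_1)$ of $G_1$ and write $\Omega_1$ as the Gram matrix of vectors $x(v)$, $v\in V_1$, of dimension $|V_1|-d-1$.
Assign orthonormal vectors in $|W|$ new coordinates to the vertices of $W$. The resulting map is admissible for $G$.
By Lemma \ref{param}(b) there are taut realizations of $G$ that converge to $p_1$ on $V_1$. By semicontinuity their restrictions to $G_1$ are eventually optimal. The same argument applies to $G_2$.
\end{proof}

\section{A sufficient condition for $h_d(G)=2^k$ in $\R^d$}
\label{sec:suff}

We first show that closure steps do not change the flexes of optimal frameworks. We then count the realizations near an optimal framework of a clique sum.

\subsection{The closure lemma}

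The last step of the next proof collapses a path, as in \cite[Lemma 4.1]{JV}. It is preceded by a parity argument, in the spirit of the use of degree modulo two in \cite{GHT}.

\begin{lemma}
\label{closure}
Let $G$ be $(d+1)$-connected and rigid in $\R^d$, and suppose that adding $uv$ is a closure step. If $(G,p_0)$ is optimal, then no flex of $(G,p_0)$ moves $\{u,v\}$.
\end{lemma}

\begin{proof}
Let $G[X]$ be the rigid subgraph in the closure step, and put $W=V-X$. Since $G[X]$ is not complete, we have $|X|\geq d+2$.
Let $G_0$ be a minimally rigid spanning subgraph of $G$ that contains a minimally rigid spanning subgraph of $G[X]$.
Suppose that some flex of $(G,p_0)$ moves $\{u,v\}$.

Choose a neighbourhood ${\cal N}$ of $(p_0,0)$ in ${\cal B}$ on which $\pi$ is a submersion with connected fibres.
If $p'$ is generic, then $h(G,p')$ is finite, and so
\begin{equation}
\label{fibre}
\hbox{the configurations $m'-y'$ with $(m',y')\in{\cal N}$ and $m'+y'=p'$ are all congruent.}
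\end{equation}
Choose $(m,y)\in{\cal N}$ very close to $(p_0,0)$ so that $y$ moves $\{u,v\}$ in $(G,m)$ and $p=m+y$ is generic. Put $q=m-y$.
Then $(G,p)$ and $(G,q)$ are equivalent, and
\begin{equation}
\label{differ}
||p(u)-p(v)||\neq||q(u)-q(v)||.
\end{equation}

The pairs $(p',q')$ near $(p,q)$ for which $(G_0,p')$ and $(G_0,q')$ are equivalent form a manifold of dimension $dn+D$.
The map $(m',y')\mapsto(m'+y',m'-y')$ embeds a neighbourhood of $(m,y)$ in ${\cal B}$ into this manifold, and the dimensions agree. Hence every such pair close to $(p,q)$ comes from a point of ${\cal N}$.

From now on we consider only pairs $(p',q')$ with $p'|_X=p|_X$ and $q'|_X=q|_X$.
The graph $G_0$ has $d|W|$ edges that are not induced by $X$, and $(G_0,q)$ is infinitesimally rigid by Lemma \ref{quasi}.
By the implicit function theorem, near $(p,q)$ the equivalence of $(G_0,p')$ and $(G_0,q')$ defines $q'|_W$ as an analytic algebraic function $\psi$ of $p'|_W$.
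Let $Y\subseteq\C^{d|W|}\times\C^{d|W|}$ be the Zariski closure of the graph of $\psi$. It is irreducible, has dimension $d|W|$ and is invariant under complex conjugation.
The following two polynomial conditions hold on the graph of $\psi$, and hence on all of $Y$:
\begin{itemize}
\item[(i)] $(G,p')$ and $(G,q')$ have the same squared edge lengths;
\item[(ii)] the rigidity matrix of $G$ at $(p'+q')/2$ has rank at most $dn-D-\varphi(G)$.
\end{itemize}
There is an integer $\delta\geq 1$ such that $Y$ has exactly $\delta$ points over each $p'|_W$ in a non-empty Zariski open set $U$.

We claim that $\delta$ is odd. Take a real generic $p'$ close to $p$ with $p'|_W\in U$, and let $(p',q')$ be a real point of $Y$.
The framework $(G,p_0)$ is globally rigid and $p'$ is close to $p_0$, so by (i) the configuration $q'$ is close to a congruent copy of $p_0$.
As $q'|_X=q|_X$ is close to the affinely spanning configuration $p_0|_X$, in fact $q'$ is close to $p_0$.
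By (ii) we get $m'=(p'+q')/2\in{\cal K}$, and by (i) the map $y'=(p'-q')/2$ is a flex of $(G,m')$.
Thus $(m',y')\in{\cal N}$, provided that $(m,y)$ was chosen close enough to $(p_0,0)$.
By (\ref{fibre}), $q'$ is congruent to the configuration given by $\psi$. The two agree on $X$, so they are equal.
Hence the fibre has exactly one real point. Its other points come in conjugate pairs, which proves the claim.

It follows that $Y$ has a real point over every real point of $U$.
By taking limits, we see that every extension $p'$ of $p|_X$ to $V$ is equivalent to some extension $q'$ of $q|_X$.
Choose $p'$ so that all internal vertices of the $uv$-path in the closure step are placed at $p(u)$.
Then $q'$ places them at $q(u)$, and the length of the last edge of the path contradicts (\ref{differ}).
\end{proof}

\begin{corollary}
\label{closurecor}
Let $G$ be $(d+1)$-connected and rigid in $\R^d$, and let $G^+$ be obtained from $G$ by closure steps.
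If $(G,p_0)$ is optimal, then $(G^+,p_0)$ is optimal and has the same flexes. In particular, if $(G,p_0)$ is good, then so is $(G^+,p_0)$.
\end{corollary}

\begin{proof}
We may assume that $G^+=G+uv$. Let $(p_0,\Omega_0)$ be a taut pair of $G$. It is also a taut pair of $G^+$.
By Lemmas \ref{local}(b) and \ref{closure} we have $f(G^+,m)=\varphi(G)$ for all $m\in{\cal K}$.
So the pairs $(m,\Omega)$, where $m\in{\cal K}$ and $\Omega$ is a stress matrix of $(G^+,m)$, form a manifold of dimension
$$(dn-\varphi(G))+(|E|+1-dn+D+\varphi(G))=|E|+1+D.$$
By Lemma \ref{local}(a) this manifold contains all taut pairs of $G^+$ near $(p_0,\Omega_0)$. One of these is optimal, so $\varphi(G^+)=\varphi(G)$.
\end{proof}

\subsection{The sufficient condition}

\begin{lemma}
\label{count}
Let $G$ be $(d+1)$-connected and rigid in $\R^d$. Suppose that $G$ is a clique sum of one or more graphs $P$ with $\varphi(P)\leq 1$, and let $k=\varphi(G)$. Let $(G,p_0)$ be good.
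Then the following hold whenever $p$ is generic and $p,q$ are sufficiently close to $p_0$.\\
(a) $h(G,p)=2^k$.\\
(b) If $G'$ is a rigid spanning subgraph of $G$ and $(G',q)$ is equivalent to $(G',p)$, then $(G,q)$ is equivalent to $(G,p)$.
\end{lemma}

\begin{proof}
By Lemma \ref{sum}, exactly $k$ summands $P_1,\dots,P_k$ have $\varphi=1$, and all summands are optimal at $p_0$.
The graphs $P_1,\dots,P_k$ are not globally rigid, so $h(G,p)\geq 2^k$ by (\ref{product}).
Since $(G,p_0)$ is globally rigid, all these congruence classes have representatives that tend to $p_0$ as $p$ does.
It is therefore enough to show the following for every minimally rigid spanning subgraph $G'$: a fixed small neighbourhood of $p_0$ meets at most $2^k$ congruence classes of frameworks equivalent to $(G',p)$.

Let $y_j$ be a flex of $(G,p_0)$ that is non-trivial on $P_j$ and trivial on every other summand. The flexes $y_1,\dots,y_k$ form a basis of $\Flex(G,p_0)$ modulo the trivial flexes.
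The shared cliques are infinitesimally rigid, so every stress matrix $\Theta$ of $(G,p_0)$ is a sum of stress matrices of the summands. Hence $\Theta(y_i,y_j)=0$ for $i\neq j$. Put
$$\chi(\Theta)=(\Theta(y_1,y_1),\dots,\Theta(y_k,y_k)).$$

We claim that $\chi$ is injective on the stress matrices of $(G',p_0)$.
If $\chi(\Theta)=0$, then $\Theta$ vanishes on $\Flex(G,p_0)\times\Flex(G,p_0)$. Lemma \ref{local}(c) then gives $\Theta(\cdot,y)=0$ for every flex $y$ of $(G,p_0)$.
So $\Theta$ is a stress matrix of $(G',p_0+y)$ for every such $y$. As $(G,p_0)$ is good, one of these frameworks is infinitesimally rigid, and then it has no non-zero stress matrix. This proves the claim.

The stress matrices of $(G',p_0)$ form a space of dimension $f(G',p_0)\geq k$. Thus equality holds, $G'$ and $G$ have the same flexes at $p_0$, and this space has a basis $\Theta_1,\dots,\Theta_k$ which $\chi$ maps to the standard basis of $\R^k$.

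Fix an affine subspace through $p_0$ that is complementary to the trivial flexes. We may assume that its direction contains $y_1,\dots,y_k$.
Every configuration close to $p_0$ is congruent to a point of this subspace close to $p_0$.
On this subspace the squared edge lengths of $G'$ define a polynomial map between spaces of dimension $dn-D$.
Its differential at $p_0$ has kernel spanned by $y_1,\dots,y_k$, and $\Theta_1,\dots,\Theta_k$ are coordinates on its cokernel.
Eliminate the other variables by the implicit function theorem. What remains is a holomorphic germ $\C^k\to\C^k$ whose $j$-th component is
$$\Theta_j\Big(\sum_i t_iy_i,\sum_i t_iy_i\Big)+O(||t||^3)=t_j^2+O(||t||^3).$$
Such a germ has multiplicity $2^k$, and so every nearby value of the original map has at most $2^k$ preimages in a fixed neighbourhood of $p_0$, see \cite[Section 5]{AGV}.
\end{proof}

Note that the case $k=0$ shows that a $(d+1)$-connected rigid graph with $\varphi=0$ is globally rigid. We can now state the main result of this section.

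\begin{theorem}
\label{suff}
Let $G$ be $(d+1)$-connected and rigid in $\R^d$. Suppose that closure steps turn $G$ into a graph $G^+$ that is a clique sum of one or more graphs $P$ with $\varphi(P)\leq 1$, and that exactly $k$ of these are not globally rigid.
Then $h_d(G)=2^k$.
The minimum is attained by a generic $p$ for which all edges of $G^+$ are globally linked in $(G,p)$.
\end{theorem}

\begin{proof}
For every generic $p$ we have $h(G,p)\geq h(G^+,p)\geq 2^k$ by (\ref{product}). By Lemma \ref{sum}, $\varphi(G^+)=k$.
Let $(G,p_0)$ be good. Then $(G^+,p_0)$ is good by Corollary \ref{closurecor}.
Let $p$ be generic and close to $p_0$. Since $(G,p_0)$ is globally rigid, each framework equivalent to $(G,p)$ is congruent to one close to $p_0$.
Now apply Lemma \ref{count} to $G^+$ and its spanning subgraph $G$.
\end{proof}

\subsection{Body-bar graphs}

Let $H$ be a loopless multigraph. A {\it body-bar graph} $G_H$ consists of disjoint complete graphs $B_a$, $a\in V(H)$, called {\it bodies}, and of pairwise disjoint edges called {\it bars}, one joining $B_a$ to $B_b$ for each edge $ab$ of $H$.
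Each body has at least $d+1$ vertices that are not incident with a bar.
Call $X\subseteq V(H)$ {\it rigid} if $H[X]$ has $D$ edge-disjoint spanning trees.
By a theorem of Tay \cite{Tay}, $G_H$ is rigid in $\R^d$ if and only if $V(H)$ is rigid. It is globally rigid if and only if this remains true after the deletion of any edge of $H$ \cite{CJW}.

Suppose that two vertices of a rigid set $X$ are joined by a path of length at least two with no internal vertex in $X$. Then identify them and delete the loops.
Let $\hat H$ be obtained from $H$ by repeating this for as long as possible.
A block $J$ of $\hat H$ on at least two vertices is {\it tight} if it has exactly $D(|V(J)|-1)$ edges.

\begin{theorem}
\label{bodybar}
Let $d\geq 2$ and let $G_H$ be a rigid body-bar graph in $\R^d$. Then $h_d(G_H)=2^t$, where $t$ is the number of tight blocks of $\hat H$.
\end{theorem}

\begin{proof}
We may assume that $H$ has at least two vertices. It is $D$-edge-connected and $D>d$, so $G_H$ is $(d+1)$-connected.

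Consider the identification of $a,b\in X$. The path in $H$ gives a path in $G_H$ from some $u\in B_a$ to some $v\in B_b$ whose internal vertices avoid the bodies of $X$.
Let $X'$ be the union of these bodies with $u$ and $v$ removed.
For all $u'\in B_a$ and $v'\in B_b$ the set $X'\cup\{u',v'\}$ induces a rigid graph, and our path extends to a $u'v'$-path outside this set.
So $B_a\cup B_b$ can be made complete by closure steps.
Thus closure steps turn $G_H$ into a clique sum of body-bar graphs $G_J$, one for each block $J$ of $\hat H$.

Each $V(J)$ is rigid. No proper subset of it with at least two vertices is rigid, for otherwise another identification would be possible.
If $J$ is not tight, then it contains a circuit of the union of $D$ graphic matroids. The vertex set of such a circuit is rigid, so the circuit spans $J$. Hence $G_J$ is globally rigid and $\varphi(G_J)=0$.
If $J$ is tight, then $G_J$ is not globally rigid. By Theorem \ref{suff} it remains to prove that $\varphi(G_J)\leq 1$ in this case.

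Give each edge $e=ab$ of $J$ a point $c_e$ and a direction $\delta_e$. They impose the constraint that the relative velocity of the bodies $a$ and $b$ at $c_e$ is orthogonal to $\delta_e$.
For a union of $D$ spanning trees and generic data these constraints are independent. To see this, put the edges of each tree on the line of a different edge of a fixed $d$-simplex.
The same argument shows that two parallel edges may be required to share their point $c_e$.

Fix an edge $e_0$, and choose all the data except $\delta_{e_0}$ generically. Then $J-e_0$ has one degree of freedom, and this gives a relative velocity $w\neq 0$ at $c_{e_0}$.
Let $e\neq e_0$. Every proper subset $X$ of $V(J)$ with $|X|\geq 2$ spans fewer than $D(|X|-1)$ edges. So, by Nash-Williams' theorem, $J-e$ with a second copy of $e_0$ is a union of $D$ spanning trees.
Hence the relative velocities at $c_{e_0}$ of the motions of $J-e_0-e$ form a plane containing $w$.
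Choose $\delta_{e_0}$ orthogonal to $w$, but to none of these planes.
The constraints of $J$ now have a one-dimensional space of dependencies, spanned by a nowhere zero vector $(\lambda_e)$. By reversing some directions we may assume that all $\lambda_e$ are positive.

Realize $G_J$ by placing the ends of the bar $e$ at $c_e$ and $c_e+\varepsilon\delta_e$, and the remaining vertices generically. This framework $(G_J,p)$ has $f(G_J,p)=1$.
Give the bars the weights $\lambda_e/\varepsilon$. The forces they exert on each body are in equilibrium, so they can be balanced by weights inside the body that stay bounded as $\varepsilon\to 0$.
In each body add $1/\varepsilon$ times the orthogonal projection whose kernel consists of the affine functions on that body. We obtain a stress matrix $\Omega$ of $(G_J,p)$.

As $\varepsilon\to 0$, the matrix $\varepsilon\Omega$ tends to a PSD matrix. Its kernel consists of the functions that are affine on each body and agree at the two ends of each bar.
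Since $J$ has $d+1$ edge-disjoint spanning trees and the points $c_e$ are generic, this kernel has dimension $d+1$. (Specialize each tree to one of $d+1$ affinely independent points.)
So for small $\varepsilon$ the matrix $\Omega$ is PSD with nullity $d+1$.
Each body is affinely spanning, so by (\ref{gale}) the matrix $\Omega$ is the Gram matrix of an admissible map.
By Lemma \ref{param}(b), $(G_J,p)$ is a limit of taut frameworks. Thus $\varphi(G_J)\leq 1$.
\end{proof}

\section{The minimum number of realizations in $\R^2$}
\label{sec:2d}

In this section $d=2$, and rigidity and global rigidity refer to the plane.

\subsection{Atoms and $3$-connected graphs}

Let $\{u,v\}$ be a $2$-separator of a rigid graph $G$ with $uv\notin E$. Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ have at least three vertices and only $u$ and $v$ in common.
If neither $G_i$ were rigid, then the rank of $G$ would be at most $(2|V_1|-4)+(2|V_2|-4)=2n-4$. So one of them is rigid, and the other contains a $uv$-path. Thus
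\begin{equation}
\label{twosep}
\hbox{joining a $2$-separator of a rigid graph by an edge is a closure step.}
\end{equation}

An {\it atom} is a closed, rigid, prime graph that is not complete. Atoms are $3$-connected by (\ref{twosep}).
Our aim is to prove that $\varphi(P)=1$ for every atom $P$. We shall do this by shrinking a suitable maximal clique $B$ to a point. The graph obtained by contracting $B$ is denoted by $P/B$.

\begin{lemma}
\label{atom}
Let $P=(V,E)$ be an atom and let $B$ be a maximal clique of $P$.\\
(a) Every rigid proper induced subgraph of $P$ is complete, and every vertex outside $B$ has at most one neighbour in $B$.\\
(b) $P$ is not globally rigid.\\
(c) $P/B$ is redundantly rigid and has at least four vertices.
\end{lemma}

\begin{proof}
(a) Let $P[X]$ be rigid, $X\neq V$, and let $C$ be a component of $P-X$. The neighbours of $C$ form a clique, since $P$ is closed. This clique does not separate $P$, so it equals $X$.
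If $z\notin B$ has two neighbours in $B$, then $B\cup\{z\}$ induces a rigid graph that is not complete, and so it equals $V$. But then the neighbours of $z$ form a separating clique.

(b) By (a), the maximal cliques partition $E$. Let $Z$ be an ${\cal R}_2$-circuit in $P$ and let $w$ be a vertex of degree three in $Z$. Then $V(Z)-w$ is a clique by (a), and $w$ has three neighbours in it.
So every circuit lies within a maximal clique. Since $P$ has at least two maximal cliques, (b) follows from Theorem \ref{JJthm}.

(c) Choose a minimally rigid spanning subgraph in each maximal clique, and let $P_0$ be their union. It is rigid and contains no circuit, so it has $2|V|-3$ edges.
The graph $P_0/B$ has $n'=|V|-|B|+1$ vertices and, by (a), it has $2n'-2$ edges.
Suppose that a proper subset $X$ of its vertices, with $|X|\geq 2$, spans at least $2|X|-2$ edges.
Then $X$ contains the contracted vertex, and its preimage $X'$ spans at least $2|X'|-3$ edges in $P_0$. So $P[X']$ is rigid and $B\subsetneq X'\subsetneq V$, contradicting (a).
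Hence $P_0/B$ is an ${\cal R}_2$-circuit that spans $P/B$.
\end{proof}

The next proof follows Thomassen's argument \cite{Tho} for the existence of contractible edges.

\begin{lemma}
\label{contractible}
Every atom $P$ has a maximal clique $B$ for which $P/B$ is globally rigid.
\end{lemma}

\begin{proof}
By Lemma \ref{atom}(c) and Theorem \ref{JJthm} it suffices to find $B$ such that $P/B$ is $3$-connected.
The graph $P-B$ is connected, since $P$ is prime, and a $2$-separator of $P/B$ must contain the contracted vertex.
So suppose that for every maximal clique $B$ there is a vertex $z$ for which $P-B-z$ is disconnected.
Choose $B$, $z$ and a component $C$ of $P-B-z$ so that $C$ is as small as possible. Let $C'$ be the union of the other components.

We claim that $z$ has no neighbour in $B$. Otherwise the graph induced by $B\cup\{z\}$ has rank $2(|B|+1)-4$.
This graph is the intersection of the graphs induced by $B\cup\{z\}\cup C$ and $B\cup\{z\}\cup C'$, and neither of these is rigid by Lemma \ref{atom}(a).
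Submodularity then shows that $P$ has rank at most $2|V|-4$, a contradiction.

Since $P-B$ is connected, $z$ has a neighbour $c\in C$. Let $B'$ be the maximal clique that contains $z$ and $c$. By the claim, $B'\subseteq C\cup\{z\}$.
Choose $z'$ so that $P-B'-z'$ is disconnected.
The set $(B\cup C')-z'$ induces a connected graph, for a component of it that avoids the clique $B-z'$ would have no neighbours in $P$ other than $z$ and $z'$.
Hence some component of $P-B'-z'$ is contained in $C-c$. This contradicts the choice of $C$.
\end{proof}

\begin{lemma}
\label{phiatom}
If $P$ is an atom, then $\varphi(P)=1$.
\end{lemma}

\begin{proof}
We have $\varphi(P)\geq 1$, as $P$ is not globally rigid.
Let $B$ be as in Lemma \ref{contractible}, and let $b$ be the contracted vertex of $P/B$.
By Theorem \ref{CGTthm}, $P/B$ has a taut pair $(p',\Omega')$ with $p'$ generic. Let $p^*$ be the configuration of $V$ that agrees with $p'$ outside $B$ and places all of $B$ at $p'(b)$.
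We first show that $(P,p^*)$ is a limit of taut frameworks.

Write $\Omega'$ as the Gram matrix of vectors $x'(v)$ spanning a space $L_1$ of dimension $|V|-|B|-2$. By (\ref{gale}), any $\dim L_1$ of them are independent.
Choose vectors $s(v)$, $v\in B$, with sum zero that span a space $L_2$ of dimension $|B|-1$, orthogonal to $L_1$.
Order $V$ so that $B$ comes first. For $v\in B$ put
$$x_\varepsilon(v)=x'(b)/|B|+s(v)/\varepsilon.$$
For the other vertices, in order, let $x_\varepsilon(v)$ be the projection of $x'(v)$ onto the orthogonal complement of the vectors of the earlier non-neighbours of $v$.

Let $v\notin B$. If $v$ has no neighbour in $B$, then the vectors of its non-neighbours in $B$ form a basis of $\R x'(b)\oplus L_2$, and $x'(v)\perp x'(b)$.
Otherwise $v$ has exactly one neighbour in $B$, and the vectors of its non-neighbours in $B$, multiplied by $\varepsilon$, tend to a basis of $L_2$ as $\varepsilon\to 0$.
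It follows by induction along the ordering that, for small $\varepsilon$, the vectors of the earlier non-neighbours of $v$ are independent, and that $x_\varepsilon(v)\to x'(v)$.

Consider the equations defining $\Dep(x_\varepsilon)$, and multiply their $L_2$-component by $\varepsilon$.
They converge to an independent system, which says that $g$ is constant on $B$ and induces an element of $\Dep(x')$.
So $x_\varepsilon$ is admissible, and $\Dep(x_\varepsilon)$ converges to the space of affine functions of $p^*$.
By Lemma \ref{param}(b) there are taut frameworks $(P,p_\nu)$ with $p_\nu\to p^*$.

Each flex of $(P,p_\nu)$ is trivial on the clique $B$, and so it has an angular velocity there.
The flexes for which this is zero are constant on $B$, and they form a space of dimension at least $\varphi(P)+2$.
Along a subsequence these spaces converge to a space of flexes of $(P/B,p')$. As $(P/B,p')$ is infinitesimally rigid, we get $\varphi(P)+2\leq 3$.
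\end{proof}

If $G$ is rigid, then $\hat G$ is a clique sum of complete graphs and atoms, and $a(G)$ is the number of these atoms.
If $G$ is also $3$-connected, then Lemma \ref{phiatom} and Theorem \ref{suff} already give $h_2(G)=2^{a(G)}$.

\subsection{Rigid graphs and $2$-separators}

Let $G$ be a rigid graph on at least three vertices. If it has a $2$-separator, then add the corresponding edge, if it is missing, and split the graph along this edge. Repeat this in the resulting graphs.
We end up with rigid graphs $P_1,\dots,P_t$, called {\it pieces}, each of which is $3$-connected or a triangle.
Their union $\bar G$ is a supergraph of $G$. We number the pieces so that each $P_j$, $j\geq 2$, meets the union of the earlier ones in a single edge $e_j$.
Every edge of $\bar G$ that is not in $G$ is one of the edges $e_j$.

\begin{lemma}
\label{pieces}
We have $\hat G=\hat P_1\cup\dots\cup\hat P_t$, $a(G)=\sum_j a(P_j)$ and $b(G)=t-1$.
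\end{lemma}

\begin{proof}
By (\ref{twosep}), $\hat G$ contains $\bar G$, and hence it contains each $\hat P_j$.
For the converse we check that the clique sum of two closed graphs along an edge $Q$ is closed. Consider the rigid set $X$ and the path of a closure step.
If $X$ is contained in one summand, then we can shortcut the path along $Q$ so that it lies in the same summand.
Otherwise $Q\subseteq X$, the path lies in one summand, and the part of $X$ in that summand induces a rigid graph. In both cases the ends of the path are already adjacent.

The formula for $a(G)$ follows. The $2$-separators of $\hat G$ are the edges $e_j$, and deleting the ends of such an edge leaves one component for each piece containing it. So $b(G)=t-1$.
\end{proof}

\begin{lemma}
\label{onepiece}
Let $H\neq\bar G$ be a rigid spanning subgraph of $\bar G$. Then there is a piece $P$ for which $H[V(P)]$ is rigid and different from $P$.
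\end{lemma}

\begin{proof}
Start from a piece with an edge missing from $H$, and collect all pieces that can be reached from it through shared edges missing from $H$.
Let these be $s$ pieces with union $U$. Each of them has an edge missing from $H$.
The rest of $H$ is attached to $H[V(U)]$ along edges of $H$, so $H[V(U)]$ is rigid.
If $H[V(P)]$ were non-rigid for all $s$ pieces, then the rank of $H[V(U)]$ would be at most
$$\sum_P(2|V(P)|-4)=2\big(|V(U)|+2(s-1)\big)-4s=2|V(U)|-4,$$
a contradiction.
\end{proof}

We are now in a position to prove our main result.

\begin{theorem}
\label{main}
Let $G$ be a rigid graph in $\R^2$ on at least three vertices. Then
$$h_2(G)=2^{a(G)+b(G)}.$$
The minimum is attained by a generic $p$ for which all edges of $\hat G$ are globally linked in $(G,p)$.
\end{theorem}

\begin{proof}
By (\ref{product}) and Lemmas \ref{atom}(b) and \ref{pieces}, every generic $p$ satisfies
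\begin{equation}
\label{lower}
h(G,p)\geq h(\hat G,p)=2^{b(G)}\prod_j h(\hat P_j,p)\geq 2^{a(G)+b(G)}.
\end{equation}

We construct a configuration $p_0$ piece by piece. Along with it we choose a PSD stress matrix $\Omega_j$ of each $(P_j,p_0)$, with non-zero weights on all edges.
If $P_j$ is $3$-connected, then we use a taut pair with a good framework. By Lemma \ref{param}(a),(c) and the density of such pairs, we can make all weights non-zero and prescribe the sign on any one edge.
If $P_j$ is a triangle, then we use three distinct collinear points and $\Omega_j=cc^T$, where $c$ is their affine dependency. The order of the points again lets us prescribe one sign.
For $j\geq 2$ we make the sign on $e_j$ opposite to its sign in the first piece that contains $e_j$, and we apply a similarity to match the positions of the ends of $e_j$.
Finally, we multiply the matrices $\Omega_j$, in order, by positive numbers so that the weights on each shared edge add up to zero.
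Then $\sum_j\Omega_j$ is a stress matrix of $(G,p_0)$.

We claim that every $(G,q)$ equivalent to $(G,p_0)$ preserves the lengths of all edges of $\bar G$.
We have $\sum_j\Omega_j(q,q)=\sum_j\Omega_j(p_0,p_0)=0$, and each term is non-negative. Hence $q$ is an affine image of $p_0$ on every $3$-connected piece.
Let $H$ consist of those edges of $\bar G$ whose lengths are preserved. It contains $G$, so it is rigid.
If $H\neq\bar G$, then let $P$ be the piece given by Lemma \ref{onepiece}. It is not a triangle, so the rigid graph $H[V(P)]$ has a vertex of degree at least three.
By general position, three edges at this vertex have three different directions. An affine map of the plane that preserves lengths in three directions is an isometry. Thus $H[V(P)]=P$, a contradiction. This proves the claim.

Now let $p$ be generic and close to $p_0$, and let $(G,q)$ be equivalent to $(G,p)$.
By the claim and Theorem \ref{super}, on each $3$-connected piece $q$ is close to a congruent copy of $p_0$.
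For each such piece $P$ the framework $(\hat P,p_0)$ is good by Corollary \ref{closurecor}, and $\varphi(\hat P)=a(P)$ by Lemmas \ref{sum} and \ref{phiatom}. So Lemma \ref{count} applies to $\hat P$.

Let $H$ consist of the edges of $\bar G$ that have the same length in $p$ and $q$.
If $H\neq\bar G$, then the piece $P$ given by Lemma \ref{onepiece} is $3$-connected, and Lemma \ref{count}(b), with $G'=H[V(P)]$, gives a contradiction.
Hence $H=\bar G$. Applying Lemma \ref{count}(b) with $G'=P$ to each $3$-connected piece, we find that $(\hat G,q)$ is equivalent to $(\hat G,p)$.
Together with Lemma \ref{count}(a), this shows that both inequalities in (\ref{lower}) are equalities.
\end{proof}

\begin{corollary}
\label{simul}
Let $G$ be rigid in $\R^2$. A pair of vertices is weakly globally linked in $G$ if and only if it is an edge of $\hat G$.
There is a generic framework $(G,p)$ with $h(G,p)=h_2(G)$ in which all these pairs are globally linked.
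\end{corollary}

\begin{proof}
By Theorem \ref{main} it suffices to show that every non-adjacent weakly globally linked pair $\{u,v\}$ is an edge of $\hat G$.
By \cite[Theorem 5.8]{JV} and the reductions preceding it, either $\{u,v\}$ is a $2$-separator, or $u$ and $v$ belong to a globally rigid graph $F$ of the following kind.
Join all $2$-separators of $G$ by edges, and take a subgraph $B$ of the resulting graph and a rigid subgraph $B[X]$. Then $F$ is obtained from $B[X]$ by making the neighbourhood of each component of $B-X$ complete.

In the first case we are done by (\ref{twosep}). In the second case $F\subseteq\hat G$, so it is enough to show that $\hat F$ is complete.
By Theorem \ref{main} we have $a(F)=b(F)=0$. Thus $\hat F$ is a clique sum of complete graphs along cliques of size at least three.
If it is not complete, then two of its maximal cliques share at least three vertices. Their union, with one shared vertex removed, induces a rigid graph, and a closure step through the removed vertex is possible. This is a contradiction.
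\end{proof}

We close with two examples. Let $G$ be minimally rigid on at least five vertices, and suppose that its only proper rigid subgraphs are edges and triangles.
Then $G$ is closed and prime, so it is an atom and $h_2(G)=2$. This applies to $K_{3,3}$ and to the triangular prism.
On the other hand, $k$ prisms glued along a common triangle form a closed $3$-connected graph with $k$ atoms, for which $h_2=2^k$.

\section{Concluding remarks}
\label{sec:conc}

\subsection{Algorithmic aspects}

Weak global linkedness in the plane can be tested in $O(n^2)$ time for each pair \cite{JV}. So by Corollary \ref{simul} the closure of a rigid graph can be found in $O(n^4)$ time.
Within the same bound we can compute $b(G)$ directly, and $a(G)$ by Tarjan's decomposition along separating cliques \cite{Tar}.
Hence $h_2(G)$ can be determined in $O(n^4)$ time.

In any dimension, $\varphi(G)$ can be computed in randomized polynomial time. One evaluates the rational parametrization of Lemma \ref{param} at a random integer point and computes the rank of the rigidity matrix.

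\subsection{Higher dimensions}

Our results suggest the following question: is $h_d(G)=2^{\varphi(G)}$ for every $(d+1)$-connected rigid graph in $\R^d$?
We have shown that the answer is yes when $d=2$, when $G$ is a body-bar graph, and when $\varphi(G)\leq 1$. We have no proof of either inequality in general.
The proof of Lemma \ref{phiatom} does not extend as it stands, since it uses both Laman's theorem and the fact that a body in the plane has only one rotational degree of freedom.

We have considered only rigid graphs. It would be interesting to know whether the weakly globally linked pairs of a non-rigid graph can also be made globally linked in a single generic framework.

\end{document}
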